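\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tu}{\mathbf{1}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
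\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\MZ}{\mathrm{M}\mathbb{Z}}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Symmetric monoidal graded models\\ for cellular motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heine identified the cellular modules over a motivic $\bE_\infty$-ring spectrum $A$ with the modules over an $\bE_1$-algebra in $\ZZ$-graded spectra, and made this identification symmetric monoidal over $\bC$. We determine all base schemes over which it can be made symmetric monoidal for every $A$. A connected base has this property if and only if its reduction is defined over the cyclotomic $\widehat{\ZZ}$-extension of $\QQ(i)$ or over the maximal prime-to-$p$ extension of some $\FF_p$. Over every other connected base, cellular motivic spectra are not even $\bE_2$-monoidally equivalent to modules in graded spectra.

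Both statements follow from a criterion in terms of cyclotomic characters, which holds after inverting an arbitrary set of primes and includes bases of mixed characteristic.
\end{abstract}

\tableofcontents

\section{Introduction}

Cellular motivic spectra often admit a description in terms of ordinary spectra. Over $\bC$, after completion at a prime, they are modules in filtered spectra by Gheorghe--Isaksen--Krause--Ricka \cite{GIKR} and synthetic spectra by Pstr\k{a}gowski \cite{Pst}. Burklund--Hahn--Senger \cite{BHS} give a related description of Artin--Tate spectra over $\mathbb{R}$. Bachmann--Burklund--Xu \cite{BBX} reconstruct the completed cellular category of a field of small cohomological dimension from its Galois group, using ring spectra graded by the sphere spectrum.

Heine \cite{Heine} gives a description that needs no completion and works over any base scheme $S$. For a motivic $\bE_\infty$-ring spectrum $A$ over $S$, the spectra of global sections $\Theta_m=\Gamma(S,A\wedge S^{0,-m})$ form an $\bE_1$-algebra $\Theta$ in $\ZZ$-graded spectra, and there is an equivalence
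\begin{equation}\label{Eq}
\Mod_A(\SH(S))^{\cell}\simeq\Mod_\Theta(\Sp^\ZZ).
\end{equation}
To recover the smash product from the right hand side one needs more structure on $\Theta$. If $S=\Spec\bC$, then $\Theta$ is an $\bE_\infty$-algebra and (\ref{Eq}) is symmetric monoidal \cite[Corollary 1.3]{Heine}. Over a general base, Heine obtains a symmetric monoidal $\ZZ$-graded model if $A$ has a multiplicative periodization, for instance if $A$ is $\bE_\infty$-oriented; see also Spitzweck \cite{Spi}. For general $A$, and in particular for the sphere, he replaces $\ZZ$ by the space $\Omega^\infty\bS$ \cite[Theorem 1.4]{Heine}.

In this article we decide exactly when that replacement can be avoided. For a prime $\ell$ and a connected component $U$ of $S[1/\ell]$, let $\chi_\ell:\pi_1^{\et}(U)\to\ZZ_\ell^\times$ be the cyclotomic character. We call $S$ \emph{$\ell$-cyclotomic} if
$$\chi_\ell^{\,\ell-1}=1\quad\text{on every connected component of }S[1/\ell].$$
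Thus a field $k$ is $\ell$-cyclotomic if and only if it has characteristic $\ell$ or satisfies $k(\mu_\ell)=k(\mu_{\ell^\infty})$. For a set of primes $P$, let $\SH(S)_P$ be the $\infty$-category of $P$-local motivic spectra, those on which all primes outside $P$ are invertible. We prove the following theorem:

\begin{theorem}[Theorem \ref{main}]\label{A}
Let $S$ be a base scheme and $P$ a set of primes. The following conditions are equivalent:
\begin{enumerate}
\item $S$ is $\ell$-cyclotomic for every $\ell\in P$.
\item For every $P$-local motivic $\bE_\infty$-ring spectrum $A$ over $S$ there are an $\bE_\infty$-algebra $R$ in $\Sp^\ZZ$ and a symmetric monoidal equivalence
$$\Mod_A(\SH(S))^{\cell}\simeq\Mod_R(\Sp^\ZZ).$$
\item There are an abelian group $D$, an $\bE_3$-algebra $R$ in $\Sp^D$ and an $\bE_2$-monoidal equivalence $\SH(S)_P^{\cell}\simeq\Mod_R(\Sp^D)$.
\end{enumerate}
Suppose that these conditions hold, and that $2\in P$ or no residue field of $S$ is formally real. Then in 2.\ the algebra can be chosen to refine $\Theta$ and the equivalence to refine (\ref{Eq}).
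\end{theorem}

In condition 3 the grading need not be related to the motivic weight. Some examples:

\begin{center}
\begin{tabular}{l|l}
base & primes $\ell$ for which it is $\ell$-cyclotomic\\ \hline
any base over a separably closed field or over $\QQ^{\mathrm{ab}}$ & all primes\\
$\mathbb{R}$ & all odd primes\\
$\ZZ[1/p,\mu_{p^\infty}]$ & only $p$\\
$\FF_{p^r}$ & only $p$\\
$\ZZ$, number fields, $p$-adic fields & none
\end{tabular}
\end{center}

When no prime is inverted, there is exactly one minimal base field in each characteristic. Let $k_0$ be the cyclotomic $\widehat\ZZ$-extension of $\QQ(i)$, that is, the subfield of $\QQ^{\mathrm{ab}}$ fixed by $\prod_\ell\mu_{\ell-1}\subset\widehat\ZZ^\times$. For a prime $p$ let $k_p=\bigcup_{p\nmid r}\FF_{p^r}$.

\begin{corollary}[Corollary \ref{integral}]\label{B}
Let $S$ be a connected base scheme. If $S_{\mathrm{red}}$ admits a morphism to $\Spec k_p$, where $p$ is zero or a prime, then for every motivic $\bE_\infty$-ring spectrum $A$ over $S$ the algebra $\Theta$ refines to an $\bE_\infty$-algebra and (\ref{Eq}) to a symmetric monoidal equivalence. Otherwise $\SH(S)^{\cell}$ is not $\bE_2$-monoidally equivalent to the modules over any $\bE_3$-algebra in $\Sp^\ZZ$.
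\end{corollary}

So $\bC$ can be replaced in Heine's theorem by $k_0$, a field without nontrivial roots of unity of odd order, and by no smaller field. In positive characteristic the characteristic need not be inverted.

One obstruction is well known: the symmetry of $S^{0,1}\wedge S^{0,1}$ is the class $\langle-1\rangle$. This obstruction vanishes over $\QQ(i)$, which nevertheless has no graded model as in Corollary \ref{B}. The next theorem shows that over such bases the failure cannot be repaired by building signs, or finitely many higher coherences, into the grading.

\begin{theorem}[Theorem \ref{truncated}]\label{C}
Let $S$ be a base scheme and $\ell\in P$. Assume that $\chi_\ell$ has infinite image on some component of $S[1/\ell]$. Let $D$ be a grouplike $\bE_\infty$-space with only finitely many nonzero homotopy groups. Then $\SH(S)_P^{\cell}$ is not symmetric monoidally equivalent to the modules over any $\bE_\infty$-algebra in $\Sp^D$.
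\end{theorem}

We comment on the closest earlier results. Heine's proof over $\bC$ rests on Levine's theorem that $\Sp\to\SH(k)$ is fully faithful for $k$ algebraically closed of characteristic zero \cite{LevComp}. That theorem has an analogue in positive characteristic, away from the characteristic \cite{WO}, but it fails for the fields $k_0$ and $k_p$. Bachmann--Burklund--Xu compare the $\ell$-completed sphere of a field containing $\mu_{\ell^\infty}$ with the synthetic sphere by passing to a subfield of $\ell$-cohomological dimension at most one \cite[Section 1.3]{BBX}. We borrow this reduction, and we regard the $\ell$-complete existence statement over such fields as implicit in their work. At the characteristic the essential input is a theorem of Bachmann \cite{BachChar}. Our contributions are the existence theorem without completion over all admissible base schemes, and the converse.

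We do not address equivalences that are only $\bE_1$-monoidal, nor non-Noetherian bases.

\subsection{Overview}

Section \ref{sec2} contains no algebraic geometry. We call an invertible object strict if its powers assemble to a symmetric monoidal functor out of $\ZZ$. We split the obstruction to strictness into one class for each prime, and give three ways to show that such a class vanishes. We then show that a graded model restricts the automorphisms of any fibre functor with values in $\ell$-complete spectra (Proposition \ref{eigen}).

In Section \ref{sec3} we show that the obstructions for $S^{0,1}$ vanish under condition 1 of Theorem \ref{A}, after discarding the $\eta$-periodic factor if $2$ is inverted. The universal cases are $\ZZ[1/\ell,\mu_{\ell^\infty}]$ and $\FF_\ell$. In Section \ref{sec4} we deduce the existence of graded models, and we apply Proposition \ref{eigen} to \'etale realization to obtain the converse.

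\subsection{Notation and Terminology}

\begin{itemize}
\item As in \cite{Heine}, a base scheme is a separated Noetherian scheme of finite Krull dimension. The motivic sphere spectrum is $\tu$, and $S^{0,1}=\Sigma^{-1}\Sigma^\infty(\Gm,1)$.
\item For $E\in\SH(S)$ and an $S$-scheme $V$ we write $\Gamma(V,E)$ for the spectrum of maps from $\tu$ to the pullback of $E$ in $\SH(V)$.
\item $\Mod_A(\SH(S))^{\cell}$ is the localizing subcategory generated by the objects $A\wedge S^{0,m}$, $m\in\ZZ$.
\item $\bS$ is the sphere spectrum, $\bS_\ell$ its $\ell$-completion, and $\Sp^\wedge_\ell$ the $\infty$-category of $\ell$-complete spectra.
\item For a grouplike $\bE_\infty$-space $D$ we give $\Sp^D=\Fun(D,\Sp)$ the Day convolution. Modules over an $\bE_{n+1}$-algebra carry their usual $\bE_n$-monoidal structure, for which the free module functor is $\bE_n$-monoidal \cite{HA}.
\item For a symmetric monoidal $\infty$-category $\mD$ we write $\mD(X,Y)$ for mapping spaces and $\Rig(\mD)$ for the full subcategory of dualizable objects. The space $\Pic(\mD)$ of invertible objects is the infinite loop space of a connective spectrum $\pic(\mD)$.
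\item If $\mD$ is moreover stable, $R_\mD$ denotes the endomorphism $\bE_\infty$-ring of the unit. Thus $\tau_{\geq1}\pic(\mD)\simeq\Sigma\,\gl R_\mD$.
\end{itemize}

\section{Strict objects}\label{sec2}

In this section we collect the categorical tools for both directions of Theorem \ref{A}.

\subsection{The obstruction to strictness}

\begin{definition}
An invertible object $X$ of a symmetric monoidal $\infty$-category $\mD$ is \emph{strict} if there is a symmetric monoidal functor $\ZZ\to\mD$ sending $1$ to $X$.
\end{definition}

In the language of \cite{Heine}, the $A$-module $A\wedge S^{n,m}$ is strict exactly when $A$ admits a multiplicative $(n,m)$-periodization.

\begin{recollection}\label{obs}
We use the standard obstruction theory for strictness; compare \cite{Lawson,Carmeli}. An invertible object $X$ is classified by a map $\bS\to\pic(\mD)$. It is strict if and only if this map extends along $\bS\to H\ZZ$, that is, if and only if it is null on $\tau_{\geq1}\bS$. The positive stable stems are finite, so
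$$\tau_{\geq1}\bS\simeq\bigoplus_\ell T_\ell,\qquad T_\ell:=(\tau_{\geq1}\bS)_{(\ell)}.$$
Let $o_\ell(X)\in[T_\ell,\pic(\mD)]$ be the restriction of the classifying map. Then:
\begin{enumerate}
\item $X$ is strict if and only if $o_\ell(X)=0$ for every prime $\ell$.
\item $o_\ell$ is natural in symmetric monoidal functors, and $o_\ell(X\otimes Y)=o_\ell(X)+o_\ell(Y)$.
\item $T_\ell$ is $2$-connective for odd $\ell$. The map $o_2(X)$ sends the generator of $\pi_1T_2=\ZZ/2$ to the symmetry of $X\otimes X$, viewed as an automorphism of the unit.
\item Since $T_\ell[1/\ell]=0$, every map from $T_\ell$ to a spectrum on which $\ell$ is invertible is null.
\end{enumerate}
\end{recollection}

The first lemma allows us to complete at $\ell$.

\begin{lemma}\label{complete}
Let $F:\mD\to\mD'$ be an exact symmetric monoidal functor of stable symmetric monoidal $\infty$-categories such that $R_\mD/\ell\to R_{\mD'}/\ell$ is an equivalence. Let $X\in\Pic(\mD)$. If $\ell=2$, assume that the symmetry of $X\otimes X$ is homotopic to the identity. Then $o_\ell(FX)=0$ implies $o_\ell(X)=0$.
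\end{lemma}

\begin{proof}
Let $J$ be the fibre of $R_\mD\to R_{\mD'}$ and $\Phi$ the fibre of $\pic(\mD)\to\pic(\mD')$. By assumption $\ell$ is invertible on $J$. The space $\Omega^{\infty+1}\Phi$ is the fibre of $\mathrm{GL}_1R_\mD\to\mathrm{GL}_1R_{\mD'}$ over $1$. Subtracting $1$ identifies it with a union of components of $\Omega^\infty J$. Hence $\pi_i\Phi\cong\pi_{i-1}J$ for $i\geq2$, and $\ell$ is invertible on $\tau_{\geq2}\Phi$. Moreover
$$N:=\ker(\pi_1\Phi\to\pi_1\pic(\mD))\cong\mathrm{coker}(\pi_1R_\mD\to\pi_1R_{\mD'})$$
embeds into $\pi_0J$, and so has no $\ell$-torsion.

If $o_\ell(FX)=0$, then $o_\ell(X)$ lifts to a map $\tilde o:T_\ell\to\tau_{\geq1}\Phi$. By Recollection \ref{obs}, $o_\ell(X)$ is zero on $\pi_1$. So $\tilde o$ maps the finite $\ell$-group $\pi_1T_\ell$ into $N$, and is therefore zero on $\pi_1$. Since $[T_\ell,\Sigma H\pi_1\Phi]=\mathrm{Hom}(\pi_1T_\ell,\pi_1\Phi)$, the map $\tilde o$ lifts to $\tau_{\geq2}\Phi$. Hence it is null.
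\end{proof}

The second lemma provides descent along covers of degree prime to $\ell$.

\begin{lemma}\label{descent}
Let $\ell$ be odd and $F:\mD\to\mD'$ an exact symmetric monoidal functor of stable symmetric monoidal $\infty$-categories. Let a finite group $\Delta$ of order prime to $\ell$ act on the $\bE_\infty$-$R_\mD$-algebra $R_{\mD'}$, and assume that
$$(\pi_*R_\mD)_{(\ell)}\to(\pi_*R_{\mD'})_{(\ell)}^\Delta$$
is bijective. Then $o_\ell(FX)=0$ implies $o_\ell(X)=0$ for every $X\in\Pic(\mD)$.
\end{lemma}

\begin{proof}
Let $G=(\tau_{\geq2}\Sigma\,\gl R_\mD)_{(\ell)}$, and define $G'$ in the same way from $R_{\mD'}$. The spectrum $T_\ell$ is $2$-connective, and $\ell$ is invertible on the fibre of any $\ell$-localization map. So $[T_\ell,\pic(\mD)]\cong[T_\ell,G]$, and likewise for $\mD'$. As $|\Delta|$ is invertible on $G'$, we have $\pi_*(G'_{h\Delta})\cong(\pi_*G')_\Delta\cong(\pi_*G')^\Delta$. By assumption the composite $G\to G'\to G'_{h\Delta}$ is thus an equivalence. Hence $[T_\ell,G]\to[T_\ell,G']$ is injective.
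\end{proof}

The third lemma produces strict objects. The device of obtaining coherences from contractible mapping spaces is familiar from the construction of filtered and graded models; compare \cite{GIKR}, \cite{BHS} and \cite[Section 4]{Heine}.

\begin{lemma}\label{bott}
Let $X$ be an invertible object of a symmetric monoidal $\infty$-category $\mD$ and $t:\tu\to X$ a morphism. Assume that
$$t\otimes(-):\mD(\tu,X^{\otimes w})\to\mD(\tu,X^{\otimes w+1})$$
is an equivalence for every $w\geq0$. Then $X$ is strict.
\end{lemma}

\begin{proof}
The pointwise tensor product makes $\mD_{\tu/}=\{\tu\}\times_\mD\Fun([1],\mD)$ a symmetric monoidal $\infty$-category, and the target functor $\mD_{\tu/}\to\mD$ is symmetric monoidal. For $n\geq0$ the endomorphism space of the object $t^{\otimes n}$ is a fibre of the map
$$(-)\circ t^{\otimes n}:\mD(X^{\otimes n},X^{\otimes n})\to\mD(\tu,X^{\otimes n}).$$
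Under $\mD(\tu,\tu)\simeq\mD(X^{\otimes n},X^{\otimes n})$ this map becomes $t^{\otimes n}\otimes(-)$, which is an equivalence. So the endomorphism space is contractible. The components of the objects $t^{\otimes n}$ in the core of $\mD_{\tu/}$ therefore form a discrete $\bE_\infty$-space, that is, an ordinary commutative monoid. The homomorphism from $\mathbb{N}$ to this monoid with $1\mapsto t$ gives an $\bE_\infty$-map $\mathbb{N}\to\Pic(\mD)$ with $1\mapsto X$. It extends to the group completion $\ZZ$.
\end{proof}

\subsection{Automorphisms of fibre functors}

Carmeli \cite{Carmeli} showed that the strict units of $\bS_\ell$ are the $(\ell-1)$-st roots of unity. We need to know that an $\bE_2$-structure already forces this. The tool is Rezk's logarithm, which Clausen \cite{Clausen} used in a related way to study $J$-homomorphisms. Below, $K(1)$ denotes Morava $K$-theory at the prime $\ell$.

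\begin{lemma}\label{units}
Let $u\in\ZZ_\ell^\times$, viewed as a map $\bS\to\gl\bS_\ell$.
\begin{enumerate}
\item If $u$ extends along the bottom cell $\bS\to\Sigma^{-2}\Sigma^\infty\CP^\infty$, then $u^{\ell-1}=1$.
\item If $u$ factors through a $K(1)$-acyclic spectrum, then $u^{2(\ell-1)}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rezk \cite{Rezk} constructs a map $\gl R\to L_{K(1)}R$, natural in the $\bE_\infty$-ring $R$. For $R=KU^\wedge_\ell$ it is given on $\pi_0$ by $u\mapsto\frac1\ell\log(u^{\ell-1})$ \cite[Theorem 1.9]{Rezk}. By naturality the composite
$$\lambda:\gl\bS_\ell\to L_{K(1)}\bS\to KU^\wedge_\ell$$
sends $u$ to $c:=\frac1\ell\log(u^{\ell-1})$. If $c=0$, then $u^{\ell-1}=1$ for odd $\ell$, and $u=\pm1$ for $\ell=2$. This proves 2., because $KU^\wedge_\ell$ is $K(1)$-local.

In the situation of 1., composing the extension with $\lambda$ gives a reduced class of degree $2$ in the $KU^\wedge_\ell$-cohomology of $\CP^\infty$. Write it as $\beta^{-1}h(x)$, where $\beta$ is the Bott class, $x=[\mathcal{O}(1)]-1$ and $h(x)=cx+\cdots\in\ZZ_\ell[[x]]$. The class comes from $L_{K(1)}\bS$, so it is fixed by the stable Adams operation $\psi^a$ for $a=1+\ell$. As $\psi^a\beta=a\beta$, this means
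$$h((1+x)^a-1)=a\,h(x).$$
Expand $h=\sum_{j\geq1}c_j\log(1+x)^j$ in $\QQ_\ell[[x]]$. The equation says $a^jc_j=ac_j$ for all $j$, so $h=c\log(1+x)$. The coefficient of $x^{\ell^r}$ is $\pm c/\ell^r$, and it lies in $\ZZ_\ell$ for every $r$. Thus $c=0$.

It remains to exclude $u=-1$ for $\ell=2$. The second cell of $\CP^\infty$ is attached by the Hopf map $\eta_{\mathrm{top}}$, so $\eta_{\mathrm{top}}\cdot u=0$ in $\pi_1\gl\bS_2$. On the other hand, the $J$-homomorphism $ko\to\pic(\Sp)$ is bijective on $\pi_1$ and $\pi_2$, and $\eta_{\mathrm{top}}^2\neq0$ in $\pi_2ko$. Hence $\eta_{\mathrm{top}}$ acts nontrivially on the unit $-1$, with value the generator of $\pi_1\gl\bS\cong\pi_1\gl\bS_2$.
\end{proof}

\begin{notation}
Let $\mC$ be a stable symmetric monoidal $\infty$-category, $F:\Rig(\mC)\to\Sp^\wedge_\ell$ an exact symmetric monoidal functor, and $g$ a symmetric monoidal automorphism of $F$. For $X\in\Pic(\mC)$ the object $F(X)$ is invertible. So $g$ acts on it by a scalar, which we denote by $u_g(X)\in\ZZ_\ell^\times$.
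\end{notation}

\begin{proposition}\label{eigen}
Let $\mC$ be a stable presentably symmetric monoidal $\infty$-category with compact unit, and let $F$ and $g$ be as above. Let $Y\in\Pic(\mC)$ satisfy $F(Y)\simeq\bS_\ell$.
\begin{enumerate}
\item If $\mC$ is $\bE_2$-monoidally equivalent to $\Mod_R(\Sp^D)$ for an abelian group $D$ and an $\bE_3$-algebra $R$, then $u_g(Y)^{\ell-1}=1$.
\item If $\mC$ is symmetric monoidally equivalent to $\Mod_R(\Sp^D)$, where $D$ is the infinite loop space of a connective $K(1)$-acyclic spectrum and $R$ is an $\bE_\infty$-algebra, then $u_g(Y)^{2(\ell-1)}=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Composing the stable Yoneda functor $D\to\Sp^D$ with the free module functor gives a map $D\to\Pic(\mC)$, $d\mapsto X_d$. It is an $\bE_2$-map in case 1 and an $\bE_\infty$-map in case 2, and the objects $X_d$ are compact generators of $\mC$. Put $N=\ell-1$ in case 1 and $N=2(\ell-1)$ in case 2. We first show that $u_g(X_d)^N=1$ for all $d$.

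In case 1, restrict along the homomorphism $\ZZ\to D$ with $1\mapsto d$ and apply $F$. Then $g$ defines a loop in the space of $\bE_2$-maps $\ZZ\to\Pic(\Sp^\wedge_\ell)$. The double delooping of $\ZZ$ is $\CP^\infty$, so this space is
$$\Sp(\Sigma^{-2}\Sigma^\infty\CP^\infty,\pic(\Sp^\wedge_\ell)),$$
and evaluation at $1$ is restriction to the bottom cell. Translating the loop to the zero component gives a map $\Sigma^{-2}\Sigma^\infty\CP^\infty\to\Omega\,\pic(\Sp^\wedge_\ell)$. It lifts to the connective cover $\gl\bS_\ell$, and its restriction to the bottom cell is $u_g(X_d)$. So the first part of Lemma \ref{units} applies.

In case 2, $g$ defines a loop in the space of $\bE_\infty$-maps $D\to\Pic(\Sp^\wedge_\ell)$. The same translation gives a map from the spectrum of $D$ to $\gl\bS_\ell$ that sends $d$ to $u_g(X_d)$. So the second part of Lemma \ref{units} applies.

Now consider the objects $E\in\Rig(\mC)$ for which $g^N-1$ acts nilpotently on $\pi_*F(E)[1/\ell]$. They form a thick subcategory containing every $X_d$. This subcategory therefore contains all compact objects, and in particular $Y$. Since $\pi_0F(Y)[1/\ell]=\QQ_\ell$, we get $u_g(Y)^N=1$.
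\end{proof}

\section{Periodizations of the motivic sphere}\label{sec3}

In this section we study the classes $o_\ell(S^{0,1})$. The main result is Theorem \ref{strict}, which we deduce from Propositions \ref{away} and \ref{at}.

\begin{recollection}\label{basic}
We use the following standard facts.
\begin{enumerate}
\item Pullback $\SH(S)\to\SH(S_{\mathrm{red}})$ is an equivalence, and $\SH$ is continuous for cofiltered limits of base schemes with affine transition maps \cite[Sections 2.3 and 4.3]{CD}. The pullbacks to the residue fields of a base scheme are jointly conservative \cite[Proposition B.3]{BH}.
\item For a field $k$ we have $\pi_0\Gamma(k,\tu)=\mathrm{GW}(k)$; see \cite{Morel} and \cite[Theorem 10.12]{BH}.
\item Identify $S^{1,1}$ with the fibre of $\Sigma^\infty_+\Gm\to\tu$. For a unit $a$ on $S$, the difference of the sections $a$ and $1$ is a class $[a]\in\pi_0\Gamma(S,S^{1,1})$. Translation by $a$ acts on $S^{1,1}$ by a unit $\langle a\rangle\in\pi_0\Gamma(S,\tu)$. These definitions give
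$$[ab]=[a]+\langle a\rangle[b].$$
The unit $\langle a\rangle$ is also the stable class of multiplication by $a$ on $\mathbb{P}^1$. Hence $\langle b^2\rangle=1$, because $\mathrm{diag}(b,b^{-1})$ is a product of elementary matrices.
\item The symmetry of $S^{2,1}\wedge S^{2,1}$, and so that of $S^{0,1}\wedge S^{0,1}$, is $\langle-1\rangle$. The class $\langle-1\rangle-1$ is a multiple of the Hopf map $\eta:S^{1,1}\to\tu$; see \cite[Section 6]{Morel}.
\end{enumerate}
\end{recollection}

\subsection{Away from the characteristic}

Fix a prime $\ell$ and put $B_\ell=\Spec\ZZ[1/\ell,\mu_{\ell^\infty}]$. A prime $p\neq\ell$ is unramified in $\QQ(\mu_{\ell^\infty})$. It has only finitely many primes above it, since it topologically generates an open subgroup of $\ZZ_\ell^\times$. Hence $B_\ell$ is a Dedekind scheme.

The following construction of a Bott element goes back to Morel; see \cite{HKO}.

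\begin{construction}\label{tau}
Every element of $\mu_{\ell^\infty}$ is a square. By Recollection \ref{basic}, $a\mapsto[a]$ is therefore a homomorphism
$$\mu_{\ell^\infty}\to\pi_0\Gamma(B_\ell,S^{1,1})=\pi_{-1}\Gamma(B_\ell,S^{0,1}).$$
Choose an isomorphism $\QQ_\ell/\ZZ_\ell\cong\mu_{\ell^\infty}$. For every spectrum $E$ there is a natural surjection $\pi_0(E^\wedge_\ell)\to\mathrm{Hom}(\QQ_\ell/\ZZ_\ell,\pi_{-1}E)$. So our homomorphism lifts to a class
$$t\in\pi_0\bigl(\Gamma(B_\ell,S^{0,1})^\wedge_\ell\bigr),$$
that is, to a morphism $t:\tu\to S^{0,1}$ in $\SH(B_\ell)^\wedge_\ell$. Let $C\in\SH(B_\ell)$ be the cofibre of the induced map $\tu/\ell\to S^{0,1}/\ell$. It is a finite cellular spectrum annihilated by a power of $\ell$.
\end{construction}

The proof of the next lemma adapts the slice argument of \cite{LevComp}.

\begin{lemma}\label{field}
Let $k$ be an algebraic extension of a residue field of $B_\ell$. Then $\pi_i\Gamma(k,S^{0,w}\wedge C)=0$ for all $i\geq0$ and $w\geq0$.
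\end{lemma}

\begin{proof}
The field $k$ is infinite and perfect. It has finite cohomological dimension and $\mathrm{cd}_\ell(k)\leq1$. In positive characteristic this holds because $k$ is algebraic over a finite field. In characteristic zero it follows from \cite[II.3.3 and II.4.4]{Serre}, since $k$ is totally imaginary and its local degrees at finite places are divisible by $\ell^\infty$.

Let $e$ be the exponential characteristic of $k$. For $E\in\SH(k)$ put
$$\Psi_w(E)=\Gamma(k,S^{0,w}\wedge C\wedge E).$$
This functor preserves colimits and inverts $E\to E[1/e]$.

We first take for $E$ the motivic cohomology spectrum $\MZ$. The unit map $\tu\to\MZ$ sends $[a]$ to $a\in k^\times=H^1(k,\ZZ(1))$. So the image of $t$ in $H^0(k,\ZZ/\ell(1))=\mu_\ell(k)$ is a primitive root of unity $\zeta$, and $\Psi_w(\MZ)$ is the cofibre of the map inducing
$$\zeta\cdot(-):H^*(k,\ZZ/\ell(w))\to H^*(k,\ZZ/\ell(w+1)).$$
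By the norm residue theorem \cite{Voe}, $H^j(k,\ZZ/\ell(w))$ equals $H^j_{\et}(k,\mu_\ell^{\otimes w})$ for $j\leq w$, and it vanishes for $j>w$. Multiplication by $\zeta$ is bijective on the \'etale groups, and these vanish for $j\geq2$. Consequently
\begin{equation}\label{MZ}
\Psi_w(\MZ)=0\ \text{ for }w\geq1,\qquad \Psi_0(\MZ)\text{ is concentrated in degree }-1.
\end{equation}

Let $f_q$ and $s_q$ denote the effective covers and the slices of $\tu[1/e]$. We use two results about them.
\begin{itemize}
\item By \cite[Theorem 2.12]{RSO}, see also \cite[Section 8]{LevComp}, we have $s_0\simeq\MZ[1/e]$, and $s_q$ is a sum of spectra $S^{a,q}\wedge\mathrm{M}G$ for integers $a$ and abelian groups $G$.
\item By \cite[Theorem 7.3]{LevConv}, over a perfect field of finite cohomological dimension the map $\pi_{a,b}f_{q'}\to\pi_{a,b}f_q$ is zero for fixed $a,b,q$ and all sufficiently large $q'$.
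\end{itemize}
The first result and (\ref{MZ}) give $\Psi_w(s_q)=0$ for $q\geq1$ and $w\geq0$. So all maps in the tower $\{\Psi_w(f_q)\}_{q\geq1}$ are equivalences. The second result gives $\lim_q\Gamma(k,S^{a,b}\wedge f_q)=0$ for all $a,b$. As $C$ is finite cellular, $\lim_q\Psi_w(f_q)=0$ as well. Hence $\Psi_w(f_1)=0$, and so $\Psi_w(\tu)\simeq\Psi_w(\MZ)$. We conclude by (\ref{MZ}).
\end{proof}

\begin{proposition}\label{away}
The class $o_\ell(S^{0,1})$ vanishes in $\SH(B_\ell)$.
\end{proposition}

\begin{proof}
Fix $w\geq0$, and consider the sheaf of spectra $\mathcal{F}(V)=\Gamma(V,S^{0,w}\wedge C)$ on the small Nisnevich site of $B_\ell$. By continuity its stalk at a point $v\in V$ is $\Gamma(\Spec\mathcal{O}^h_{V,v},S^{0,w}\wedge C)$.

We apply the rigidity theorem of Bachmann--{\O}stv{\ae}r \cite[Proposition 3.1]{BO}: if a henselian local $\ZZ[1/\ell]$-scheme is essentially smooth over a Dedekind scheme, then pullback to its closed point is an equivalence on $\ell$-complete cellular motivic spectra. So the stalk is $\Gamma(\kappa(v),S^{0,w}\wedge C)$. By Lemma \ref{field} the homotopy sheaves $\pi_j\mathcal{F}$ vanish for $j\geq0$. The descent spectral sequence
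$$H^s_{\mathrm{Nis}}(B_\ell,\pi_j\mathcal{F})\Rightarrow\pi_{j-s}\mathcal{F}(B_\ell)$$
converges because $B_\ell$ is Noetherian of dimension one. Thus $\pi_i\mathcal{F}(B_\ell)=0$ for $i\geq0$.

Let $Z$ be the cofibre of
$$t:\Gamma(B_\ell,S^{0,w})^\wedge_\ell\to\Gamma(B_\ell,S^{0,w+1})^\wedge_\ell.$$
Then $Z/\ell\simeq\mathcal{F}(B_\ell)$, so $\pi_iZ$ is $\ell$-divisible for $i\geq0$. These groups are also derived $\ell$-complete, hence zero. Therefore $t$ induces an equivalence on infinite loop spaces. As this holds for all $w\geq0$, Lemma \ref{bott} shows that $S^{0,1}$ is strict in $\SH(B_\ell)^\wedge_\ell$.

Now apply Lemma \ref{complete} to the completion functor. Its extra hypothesis for $\ell=2$ holds because $-1$ is a square on $B_2$.
\end{proof}

\subsection{At the characteristic}

Bachmann shows in \cite{BachChar} that $S^{2,1}$ is strict in $\SH(\FF_p)^\wedge_p$ for odd $p$. We need the following variant, which follows quickly from his main theorem.

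\begin{proposition}\label{at}
For every prime $p$ the class $o_p(S^{0,1})$ vanishes in $\SH(\FF_p)$.
\end{proposition}

\begin{proof}
By additivity it suffices to treat $S^{2,1}$ and $S^{2,0}$.

Sending a vector space $V$ to its Thom spectrum $\Sigma^\infty V/(V\setminus0)$ is symmetric monoidal for the direct sum. Group completion gives a map of spectra $K(\FF_p)\to\pic(\SH(\FF_p))$ with $1\mapsto S^{2,1}$; see \cite[Section 16.2]{BH}. So $o_p(S^{2,1})$ factors through $\tau_{\geq1}K(\FF_p)$. The homotopy groups of this spectrum are finite of order prime to $p$ \cite{Quillen}. Hence $o_p(S^{2,1})=0$.

By \cite[Theorem 1.1]{BachChar} there is an additive symmetric monoidal functor from finitely generated free abelian groups to $\SH(\FF_p)_{(p)}$. Extending by sifted colimits and stabilizing gives an exact symmetric monoidal functor $\Mod_{H\ZZ}(\Sp)\to\SH(\FF_p)_{(p)}$. The object $\Sigma^2H\ZZ$ is strict, because its symmetry is trivial and $\pic(\Mod_{H\ZZ}(\Sp))$ is $1$-truncated. So $S^{2,0}$ is strict in $\SH(\FF_p)_{(p)}$. Its symmetry is trivial already in $\SH(\FF_p)$, and Lemma \ref{complete} gives $o_p(S^{2,0})=0$.
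\end{proof}

\subsection{General base schemes}

\begin{notation}\label{pm}
Let $\tu_P$ be the unit of $\SH(S)_P$. If $2\notin P$, the involution $\langle-1\rangle$ splits it as a product of $\bE_\infty$-rings $\tu_P^+\times\tu_P^-$, where $\langle-1\rangle=\pm1$ on $\tu_P^\pm$. If $2\in P$, we put $\tu_P^+=\tu_P$ and $\tu_P^-=0$. On $\tu_P^-$ the unit $-2=\langle-1\rangle-1$ is a multiple of $\eta$. So $\eta$ gives an equivalence $S^{1,1}\wedge\tu_P^-\simeq\tu_P^-$.
\end{notation}

\begin{theorem}\label{strict}
Let $S$ be a base scheme that is $\ell$-cyclotomic for every $\ell\in P$. Then $S^{0,1}\wedge\tu_P^+$ is a strict $\tu_P^+$-module.
\end{theorem}

\begin{proof}
Write $A=\tu_P^+$ and $X=S^{0,1}\wedge A$. For $\ell\in P$, Lemma \ref{split} gives a decomposition $S=S[1/\ell]\amalg S_\ell$ with $\ell$ nilpotent on $S_\ell$.

We first note that $\langle-1\rangle=1$ on $A$, so that the symmetry of $X\otimes X$ is trivial. For $2\notin P$ this is the definition of $A$. For $2\in P$ it holds because $-1$ is a square on $S[1/2]$ and equals $1$ on $(S_2)_{\mathrm{red}}$.

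We must show that $o_\ell(X)=0$ for every prime $\ell$. If $\ell\notin P$, then $\ell$ is invertible on $A$, and we apply Lemma \ref{complete} to the functor to the zero category. So let $\ell\in P$. Since $\pic$ preserves products, we may treat $S_\ell$ and $U=S[1/\ell]$ separately. The scheme $(S_\ell)_{\mathrm{red}}$ lies over $\FF_\ell$, so over $S_\ell$ the class vanishes by Proposition \ref{at} and Recollection \ref{basic}.

Let $U'\to U$ be the scheme of primitive $\ell$-th roots of unity, a torsor under $\Delta=(\ZZ/\ell)^\times$. On each component of $U'$ the character $\chi_\ell$ takes values in $\mu_{\ell-1}\cap(1+\ell\ZZ_\ell)=\{1\}$. So $U'$ carries a compatible system of primitive $\ell^r$-th roots of unity, that is, a morphism $U'\to B_\ell$. By Proposition \ref{away} the class $o_\ell(X)$ vanishes over $U'$. For $\ell=2$ we have $U'=U$ and are done.

For odd $\ell$ we verify the hypothesis of Lemma \ref{descent} by the usual transfer argument; compare \cite[Section 2]{BachChar}. Consider restriction and transfer
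$$\mathrm{res}:\pi_*\Gamma(U,A)_{(\ell)}\rightleftarrows\pi_*\Gamma(U',A)_{(\ell)}:\mathrm{tr}.$$
Since $U'\times_UU'\cong\coprod_\Delta U'$, we have $\mathrm{res}\circ\mathrm{tr}=\sum_{\sigma\in\Delta}\sigma$. So $\mathrm{res}$ maps onto the $\Delta$-invariants. The composite $\mathrm{tr}\circ\mathrm{res}$ is multiplication by the Euler characteristic $c\in\pi_0\Gamma(U,\tu)$ of $U'$. Over a residue field $k$ of $U$, the class $c\in\mathrm{GW}(k)$ has rank $\ell-1$, so
$$c\,(1+\langle-1\rangle)=(\ell-1)(1+\langle-1\rangle).$$
On $A_{(\ell)}$ the class $1+\langle-1\rangle$ acts as the unit $2$. Hence $c$ acts on $A_{(\ell)}$ as the unit $\ell-1$ over every residue field. By conservativity it acts invertibly over $U$. Thus $\mathrm{res}$ is injective, and Lemma \ref{descent} gives $o_\ell(X)=0$ over $U$.
\end{proof}

\section{Graded models for cellular motivic spectra}\label{sec4}

In this section we prove the results stated in the introduction. For existence we combine Theorem \ref{strict} with the following theorem of Heine.

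\begin{recollection}[{\cite[Theorem 1.5]{Heine}}]\label{heine}
Let $\mD$ be a stable presentably symmetric monoidal $\infty$-category with compact unit, and $X\in\Pic(\mD)$. The spectra of maps $X^{\otimes m}\to\tu$ form an $\bE_1$-algebra $R$ in $\Sp^\ZZ$, and the localizing subcategory generated by the $X^{\otimes m}$, $m\in\ZZ$, is equivalent to $\Mod_R(\Sp^\ZZ)$. If $X$ is strict, then $R$ refines to an $\bE_\infty$-algebra and the equivalence to a symmetric monoidal one. The case $\mD=\Mod_A(\SH(S))$ and $X=A\wedge S^{0,1}$ is (\ref{Eq}).
\end{recollection}

For the converse we need fibre functors with enough automorphisms.

\begin{lemma}\label{etale}
Let $S$ be a base scheme, $\ell\in P$, $U$ a connected component of $S[1/\ell]$ and $x$ a geometric point of $U$. There is an exact symmetric monoidal functor $F:\Rig(\SH(S)_P^{\cell})\to\Sp^\wedge_\ell$ with $F(S^{0,1})\simeq\bS_\ell$ and the following property. For every $\gamma$ in a dense subgroup of $\pi_1^{\et}(U,x)$ there is a symmetric monoidal automorphism $g$ of $F$ with $u_g(S^{0,1})=\chi_\ell(\gamma)$.
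\end{lemma}

\begin{proof}
By Bachmann's rigidity theorem \cite[Theorem 3.1]{BachRem}, the $\ell$-completion of the \'etale hyperlocalization of $\SH(U)$ is equivalent to the $\infty$-category of $\ell$-complete hypersheaves of spectra on the small \'etale site of $U$. This gives an exact symmetric monoidal functor from $\SH(S)_P$ to such hypersheaves. It sends $S^{0,1}$ to the twisting spectrum $\hat\tu_\ell(1)$. The completed stalks of $\hat\tu_\ell(1)$ are equivalent to $\bS_\ell$, and $\hat\tu_\ell(1)\wedge H\ZZ/\ell^r\simeq\mu_{\ell^r}$ for all $r$; see \cite[Section 3]{BachRig} and \cite[Section 3]{BachRem}.

Taking the completed stalk at a geometric point $y$ gives an exact symmetric monoidal functor $F_y:\Rig(\SH(S)_P^{\cell})\to\Sp^\wedge_\ell$. A morphism between points of the \'etale topos induces a symmetric monoidal transformation between the corresponding functors. This transformation is an equivalence, since all objects of the source are dualizable.

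Put $F=F_x$. A zigzag of morphisms of points from $x$ to itself thus defines an automorphism $g$ of $F$. It also defines an element $\gamma\in\pi_1^{\et}(U,x)$, and these elements form a dense subgroup by Lemma \ref{dense}. On $\pi_0(F(S^{0,1})\wedge H\ZZ/\ell^r)=(\mu_{\ell^r})_x$ the automorphism $g$ acts as $\gamma$. Hence $u_g(S^{0,1})\equiv\chi_\ell(\gamma)$ modulo $\ell^r$ for every $r$.
\end{proof}

\begin{theorem}\label{main}
Let $S$ be a base scheme and $P$ a set of primes. The following conditions are equivalent:
\begin{enumerate}
\item $S$ is $\ell$-cyclotomic for every $\ell\in P$.
\item For every $P$-local motivic $\bE_\infty$-ring spectrum $A$ over $S$, the $\infty$-category $\Mod_A(\SH(S))^{\cell}$ is symmetric monoidally equivalent to the modules over an $\bE_\infty$-algebra in $\Sp^\ZZ$.
\item $\SH(S)_P^{\cell}$ is $\bE_2$-monoidally equivalent to the modules over an $\bE_3$-algebra in $\Sp^D$ for some abelian group $D$.
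\end{enumerate}
Suppose that these conditions hold, and that $2\in P$ or no residue field of $S$ is formally real. Then every $A$ as in 2.\ admits a multiplicative $(0,1)$-periodization, $\Theta$ refines to an $\bE_\infty$-algebra, and (\ref{Eq}) refines to a symmetric monoidal equivalence.
\end{theorem}

\begin{proof}
Assume 1. The $\infty$-category $\SH(S)_P$ is the product of the $\infty$-categories of modules over $\tu_P^+$ and over $\tu_P^-$. By Theorem \ref{strict} and Notation \ref{pm} its invertible object
$$X=(S^{0,1}\wedge\tu_P^+)\oplus(S^{1,1}\wedge\tu_P^-)$$
is strict. Hence $A\wedge X$ is a strict $A$-module. Write $A^\pm=A\wedge\tu_P^\pm$. Then
$$(A\wedge X)^{\otimes m}\simeq(A^+\wedge S^{0,m})\oplus\Sigma^m(A^-\wedge S^{0,m}).$$
Localizing subcategories are closed under retracts and shifts, so these objects generate $\Mod_A(\SH(S))^{\cell}$. Recollection \ref{heine} gives 2.

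Condition 2 implies 3 by taking $A=\tu_P$.

Assume 3, and let $\ell\in P$ and $U$ be a component of $S[1/\ell]$. Apply the first part of Proposition \ref{eigen} to $\mC=\SH(S)_P^{\cell}$, $Y=S^{0,1}$ and the functor of Lemma \ref{etale}. We obtain $\chi_\ell(\gamma)^{\ell-1}=1$ for all $\gamma$ in a dense subgroup of $\pi_1^{\et}(U)$. As $\chi_\ell$ is continuous, 1 follows.

For the last assertion it suffices to show $\tu_P^-=0$, because then $X=S^{0,1}\wedge\tu_P$. If $2\in P$, this holds by definition. If a field $k$ is not formally real, then $\langle-1\rangle-1\in\mathrm{GW}(k)$ is annihilated by a power of $2$, so $\tu_P^-$ vanishes over $k$. If this applies to all residue fields of $S$, then $\tu_P^-=0$ by conservativity.
\end{proof}

Taking for $P$ the set of all primes gives the following corollary:

\begin{corollary}\label{integral}
For a connected base scheme $S$ the following conditions are equivalent:
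\begin{enumerate}
\item $S_{\mathrm{red}}$ admits a morphism to $\Spec k_p$, where $p$ is zero or a prime.
\item For every motivic $\bE_\infty$-ring spectrum $A$ over $S$, the algebra $\Theta$ refines to an $\bE_\infty$-algebra and (\ref{Eq}) to a symmetric monoidal equivalence.
\item $\SH(S)^{\cell}$ is $\bE_2$-monoidally equivalent to the modules over an $\bE_3$-algebra in $\Sp^\ZZ$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main} it suffices to show that 1 holds if and only if $S$ is $\ell$-cyclotomic for all $\ell$. In the latter case every prime is invertible or nilpotent on $S$, by Lemma \ref{split}. So under either condition $S_{\mathrm{red}}$ is a scheme over a prime field $k$, say of characteristic $p\geq0$.

The characters $\chi_\ell$ for $\ell\neq p$ factor through $\pi_1^{\et}(S_{\mathrm{red}})\to\mathrm{Gal}(\bar k/k)$. Thus $S$ is $\ell$-cyclotomic for all $\ell$ if and only if the image of this map lies in the closed normal subgroup
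$$H=\bigcap_{\ell\neq p}\ker(\chi_\ell^{\,\ell-1})\subset\mathrm{Gal}(\bar k/k).$$
This holds if and only if $S_{\mathrm{red}}$ admits a morphism to $\Spec\bar k^H$. For $p=0$ we have $\bar k^H=k_0$ by definition. For $p>0$, the character $\chi_\ell^{\ell-1}$ sends the Frobenius generator of $\widehat\ZZ$ to $p^{\ell-1}$, an element of infinite order in the pro-$\ell$ group $1+\ell\ZZ_\ell$. Its kernel is therefore $\prod_{\ell'\neq\ell}\ZZ_{\ell'}$. Hence $H=\ZZ_p$ and $\bar k^H=k_p$.
\end{proof}

Finally we turn to more general gradings.

\begin{theorem}\label{truncated}
Let $S$ be a base scheme and $\ell\in P$. Assume that $\chi_\ell$ has infinite image on some component of $S[1/\ell]$. Let $D$ be a grouplike $\bE_\infty$-space whose spectrum is $K(1)$-acyclic at $\ell$, for example one with only finitely many nonzero homotopy groups. Then $\SH(S)_P^{\cell}$ is not symmetric monoidally equivalent to the modules over any $\bE_\infty$-algebra in $\Sp^D$.
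\end{theorem}

\begin{proof}
Given such an equivalence, the second part of Proposition \ref{eigen} and Lemma \ref{etale} give $\chi_\ell^{2(\ell-1)}=1$ on every component of $S[1/\ell]$. This contradicts the assumption. Eilenberg--MacLane spectra are $K(1)$-acyclic, and hence so are spectra with finitely many nonzero homotopy groups.
\end{proof}

The hypothesis on $\chi_\ell$ holds as soon as $S[1/\ell]$ has a point whose residue field is finitely generated over its prime field. Over such a base, the space $\Omega^\infty\bS$ in \cite[Theorem 1.4]{Heine} cannot be replaced by any of its Postnikov truncations when $A$ is the sphere.

\appendix

\section{Appendix}

Here we prove two elementary facts about Noetherian schemes. Lemma \ref{split} enters Theorem \ref{strict} and Corollary \ref{integral}, and Lemma \ref{dense} enters Lemma \ref{etale}.

\begin{lemma}\label{split}
Let $S$ be an $\ell$-cyclotomic Noetherian scheme. Then $S=S[1/\ell]\amalg S_\ell$, where $\ell$ is nilpotent on $S_\ell$.
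\end{lemma}

\begin{proof}
An open subset of a Noetherian scheme is closed if it is stable under specialization. So it suffices to show that no point $x\in S[1/\ell]$ specializes to a point $y$ of characteristic $\ell$.

Suppose that one does. Then $\kappa(x)$ has characteristic zero, and by assumption its finite extension $L=\kappa(x)(\mu_\ell)$ contains $\mu_{\ell^\infty}$. The local ring of $\overline{\{x\}}$ at $y$ is a Noetherian domain with fraction field $\kappa(x)$, and it is not a field. By \cite[Tag 00PH]{Stacks} it is dominated by a discrete valuation ring with fraction field $L$. Let $v$ be the normalized valuation. Then $v(\ell)$ is a positive integer. For a primitive $\ell^r$-th root of unity $\zeta\in L$ we have $v(\ell)=(\ell-1)\ell^{r-1}v(1-\zeta)$. This is impossible for large $r$.
\end{proof}

\begin{lemma}\label{dense}
Let $U$ be a connected Noetherian scheme with a geometric point $x$. Every zigzag from $x$ to $x$ in the category of points of the \'etale topos of $U$ defines an element of $\pi_1^{\et}(U,x)$, and these elements form a dense subgroup.
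\end{lemma}

\begin{proof}
A morphism of points induces a bijection on the stalks of every locally constant sheaf. So a zigzag gives an automorphism of the fibre functor on finite \'etale covers, and these automorphisms form a subgroup. It is dense if it acts transitively on the fibre $V_x$ of every connected Galois cover $V\to U$.

Let $v,v'\in V_x$. As $V$ is connected and Noetherian, their underlying points are joined by a finite chain of specializations and generizations. Each specialization lifts to a morphism between points of the \'etale topos of $V$, and geometric points over the same point of $V$ give isomorphic points of this topos \cite[Expos\'e VIII, Section 7]{SGA4}. So $v$ and $v'$ are joined by a zigzag of points of the topos of $V$. Its image in $U$ is a zigzag from $x$ to $x$ that carries $v$ to $v'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 2}, Lecture Notes in Math. 270, Springer, 1972.

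\bibitem{BachRig} T. Bachmann, \emph{Rigidity in \'etale motivic stable homotopy theory}, Algebr. Geom. Topol. 21 (2021).

\bibitem{BachRem} T. Bachmann, \emph{Remarks on \'etale motivic stable homotopy theory}, with an appendix by T. Bachmann and M. Hoyois, arXiv:2104.06002.

\bibitem{BachChar} T. Bachmann, \emph{Motivic stable homotopy theory is strictly commutative at the characteristic}, arXiv:2111.02320.

\bibitem{BBX} T. Bachmann, R. Burklund, Z. Xu, \emph{Motivic stable stems and Galois approximations of cellular motivic categories}, arXiv:2503.12060.

\bibitem{BH} T. Bachmann, M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem{BO} T. Bachmann, P. A. {\O}stv{\ae}r, \emph{Topological models for stable motivic invariants of regular number rings}, arXiv:2102.01618.

\bibitem{BHS} R. Burklund, J. Hahn, A. Senger, \emph{Galois reconstruction of Artin--Tate $\mathbb{R}$-motivic spectra}, arXiv:2010.10325.

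\bibitem{Carmeli} S. Carmeli, \emph{On the strict Picard spectrum of commutative ring spectra}, arXiv:2208.03073.

\bibitem{CD} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{Clausen} D. Clausen, \emph{$p$-adic $J$-homomorphisms and a product formula}, arXiv:1110.5851.

\bibitem{GIKR} B. Gheorghe, D. C. Isaksen, A. Krause, N. Ricka, \emph{$\bC$-motivic modular forms}, J. Eur. Math. Soc. 24 (2022).

\bibitem{Heine} H. Heine, \emph{A topological model for cellular motivic spectra}, arXiv:1712.00521.

\bibitem{HKO} P. Hu, I. Kriz, K. Ormsby, \emph{Remarks on motivic homotopy theory over algebraically closed fields}, J. K-Theory 7 (2011).

\bibitem{Lawson} T. Lawson, \emph{Adjoining roots in homotopy theory}, arXiv:2002.01997.

\bibitem{LevConv} M. Levine, \emph{Convergence of Voevodsky's slice tower}, Doc. Math. 18 (2013), arXiv:1201.0279.

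\bibitem{LevComp} M. Levine, \emph{A comparison of motivic and classical stable homotopy theories}, J. Topol. 7 (2014).

\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Morel} F. Morel, \emph{An introduction to $\mathbb{A}^1$-homotopy theory}, ICTP Lecture Notes XV, 2004.

\bibitem{Pst} P. Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023).

\bibitem{Quillen} D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972).

\bibitem{Rezk} C. Rezk, \emph{The units of a ring spectrum and a logarithmic cohomology operation}, J. Amer. Math. Soc. 19 (2006), 969--1014.

\bibitem{RSO} O. R\"ondigs, M. Spitzweck, P. A. {\O}stv{\ae}r, \emph{The first stable homotopy groups of motivic spheres}, Ann. of Math. 189 (2019), arXiv:1604.00365.

\bibitem{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

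\bibitem{Spi} M. Spitzweck, \emph{Periodizable motivic ring spectra}, arXiv:0907.1510.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{Voe} V. Voevodsky, \emph{On motivic cohomology with $\mathbf{Z}/l$-coefficients}, Ann. of Math. 174 (2011).

\bibitem{WO} G. M. Wilson, P. A. {\O}stv{\ae}r, \emph{Two-complete stable motivic stems over finite fields}, Algebr. Geom. Topol. 17 (2017).

\end{thebibliography}

\end{document}
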